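\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newenvironment{proof}{\par\noindent{\bf Proof. }}{\hfill$\Box$\bigskip}
\newcommand{\ex}{\operatorname{ex}}

\title{On the Factorial Jump for Traces of Ordered Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider classes of ordered hypergraphs, with edges of arbitrary sizes, that are closed under traces. In 2006 Balogh, Bollob\'as and Morris conjectured that such a class either grows at most exponentially or has at least $T_n=\sum_k\binom{n}{2k}k!=n^{n/2+o(n)}$ members on $n$ vertices. We disprove the conjecture and determine asymptotically the number of edges at which the jump disappears. Classes with at most $(n+1)^2/4$ edges, all of size two or three, can grow superexponentially by an arbitrarily small margin. If, however, for a single even $n\ge4$ all members on $n$ vertices have fewer than $n^2/4$ edges, then the growth is at most exponential or at least $n^{n/2-o(n)}$. For classes that are also closed under deleting edges we prove the conjecture with the exact bound $T_n$.
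\end{abstract}

\section{Introduction}

A \emph{hypergraph} is a pair $H=(V,E)$, where $V$ is a finite nonempty linearly ordered set and $E$ is a set of subsets of $V$, each with at least two elements. We identify two hypergraphs if an increasing bijection carries one to the other. For a nonempty $U\subset V$, the \emph{trace} of $H$ on $U$ is
$$
H|U=(U,\ \{e\cap U:\ e\in E,\ |e\cap U|\ge2\})\,.
$$
We write $G\preceq H$ if $G$ arises from a trace of $H$ by deleting edges. A set $X$ of hypergraphs is an \emph{ideal} if it is closed under traces, and a \emph{monotone ideal} if it is closed under $\preceq$. These are the hereditary and the monotone properties of ordered hypergraphs of \cite{BBM}, where traces are called induced sub-hypergraphs.\footnote{The formula in \cite{BBM} has $|e|\ge2$ in place of $|e\cap U|\ge2$, but edges with fewer than two vertices are expressly excluded there.} Let $X_n$ be the set of members of $X$ on $[n]=\{1,\dots,n\}$, and let $\ex_X(n)$ be the largest number of edges of a member of $X_n$ (zero if $X_n=\emptyset$). We call $X$ \emph{exponential} if $|X_n|\le c^n$ for a constant $c$ and all $n$. Finally, we put
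$$
T_n=\sum_{k=0}^{\lfloor n/2\rfloor}\binom{n}{2k}k!=n^{n/2+o(n)}\,.
$$

The Stanley--Wilf conjecture, proved by Marcus and Tardos \cite{MT} through a reduction of Klazar \cite{Kl}, says that proper permutation classes grow at most exponentially. Balogh, Bollob\'as and Morris \cite[Conjecture 1]{BBM} proposed the following generalization: \emph{every ideal $X$ either is exponential or satisfies $|X_n|\ge T_n$ for all $n$}. They, and independently Klazar and Marcus \cite{KM}, proved the jump for strongly monotone ideals, in which edges may be both deleted and shrunk. It is also proved in \cite{BBM} for ideals of graphs that omit a clique and a biclique. Bonnet, Giocanti, Ossona de Mendez, Simon, Thomass\'e and Toru\'nczyk \cite{TW} proved it for all ideals of graphs, which was Conjecture 2 of \cite{BBM}. As far as we know, the conjecture for hypergraphs has remained open, even for monotone ideals.

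Our first result shows that it is false.

\begin{theorem}\label{thmA}
Let $r:\mathbb N\to\{3,4,\dots\}$ be nondecreasing. There is an ideal $X$, with all edges of size at most three, such that for every $n$
$$
\lfloor n/r(n)\rfloor!\le|X_n|\le64^n\lfloor n/r(n)\rfloor!\qquad\text{and}\qquad\ex_X(n)\le(n+1)^2/4\,.
$$
\end{theorem}

\noindent
For example, $r(n)=3+\lfloor\sqrt{\log n}\rfloor$ gives $|X_n|=2^{(1+o(1))n\sqrt{\log n}}$. No smaller jump survives either. Given a function $g\ge2$ tending to infinity, let $r(n)=3+\max_{m\le n}\lceil2\log m/\log g(m)\rceil$. Then $r(n)=o(\log n)$, so $X$ is not exponential, but $|X_n|\le(64\sqrt{g(n)})^n\le g(n)^n$ for large $n$.

The second result restores the jump when there are slightly fewer edges. Their sizes are not restricted.

\begin{theorem}\label{thmB}
Let $X$ be an ideal with $\ex_X(2t)<t^2$ for some $t\ge2$. Then either $X$ is exponential, or there is a constant $c$ such that $|X_n|\ge n^{n/2}/(c\log n)^n$ for every $n\ge2$.
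\end{theorem}

\noindent
The threshold $t^2$ is asymptotically tight, since the ideals in Theorem~\ref{thmA} have $\ex_X(2t)\le t^2+t$ for all $t$. The third result is the conjecture itself for monotone ideals.

\begin{theorem}\label{thmC}
A monotone ideal $X$ either is exponential or satisfies $|X_n|\ge T_n$ for every $n$.
\end{theorem}

\noindent
A \emph{split matching} on $[n]$ is a set of $k\ge0$ disjoint pairs $(a_i,b_i)$ in $[n]$ such that $a_i<b_j$ for all $i,j$. There are $T_n$ of them, and as graphs they form a monotone ideal \cite{BBM}. So the bound in Theorem~\ref{thmC} and the exponent $n/2$ in Theorem~\ref{thmB} are best possible.

Section 2 gives the construction for Theorem~\ref{thmA}. In Section 3 we define seventeen types of \emph{rich} ideals and count their members in the monotone case. In Section 4 we deduce from the matrix theorem of \cite{TW} that every ideal is exponential or rich. Section 5 treats rich ideals with few edges and finishes the proofs of Theorems~\ref{thmB} and \ref{thmC}. Section 6 has further remarks.

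Logarithms are binary, $[a,b]=\{a,a+1,\dots,b\}$, and $S_k$ is the set of permutations of $[k]$. The coordinates of a point $p$ in the plane are $p_1$ and $p_2$. For a set $e$, we let $\mathbf 1_e$ be its indicator function.

\section{Proof of the intermediate growth in Theorem~\ref{thmA}}

We hide a matching among the traces of a fixed system of triples. Each matching edge will be visible only in the presence of $r(n)$ specified vertices.

Let $n\in\mathbb N$, $k=\lfloor n/r(n)\rfloor$ and $\pi\in S_k$. We divide $[n]$, from left to right, into blocks $B_1,\dots,B_k$ of $r(n)-1$ vertices each, then vertices $b_1,\dots,b_k$, and then $n-kr(n)$ isolated vertices. Let $a_i=\min B_i$ and $W_i=B_i\setminus\{a_i\}\ne\emptyset$. The hypergraph $H(n,\pi)$ on $[n]$ has the edges
$$
\{a_i,w,b_j\}\quad(i,j\in[k],\ w\in W_i)\qquad\text{and}\qquad\{a_i,b_{\pi(i)}\}\quad(i\in[k])\,.
$$
For $k=0$ it has no edges. In this section $X$ is the set of all traces of all $H(n,\pi)$. It is an ideal because a trace of a trace is a trace.

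\begin{lemma}\label{upper}
For every $m$ we have $|X_m|\le64^m\lfloor m/r(m)\rfloor!$.
\end{lemma}

\begin{proof}
Consider $H(n,\pi)|U$ with $|U|=m$. Call the pair $\{a_i,b_{\pi(i)}\}$ \emph{visible} if $B_i\cup\{b_{\pi(i)}\}\subset U$. If it is not visible, then either it meets $U$ in at most one vertex, or some $w\in W_i$ lies outside $U$ and the pair has the same intersection with $U$ as $\{a_i,w,b_{\pi(i)}\}$. Thus the edges of the trace are the visible pairs and the edges coming from triples. There are at most $m/r(n)\le m/r(m)$ visible pairs.

For each vertex of $U$ we record whether it is an $a_i$, an element of a $W_i$, a $b_j$, or isolated. We add three bits, saying whether it is the first vertex of $U$ in a block, whether it lies in a block $B_i$ with $W_i\subset U$, and whether it belongs to a visible pair. One more bit says whether all the $b_j$ lie in $U$. There are at most $2\cdot32^m\le64^m$ such records.

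The record determines the edges coming from triples. Indeed, they are the sets $(\{a_i\}\cap U)\cup W\cup B$ of size at least two, where $B_i$ meets $U$, the set $W$ is a singleton in $W_i\cap U$ or, if $W_i\not\subset U$, empty, and $B$ is a singleton $\{b_j\}\subset U$ or, if some $b_j\notin U$, empty. It remains to match the left and right ends of the visible pairs, and there are at most $\lfloor m/r(m)\rfloor!$ ways to do so.
\end{proof}

\begin{lemma}\label{edges}
For every $m$ we have $\ex_X(m)\le(m+1)^2/4$.
\end{lemma}

\begin{proof}
Suppose that $U$ contains $l$ vertices from the blocks. An edge of $H(n,\pi)|U$ contains at most one $b_j$. The rest of it is nonempty and equals $\{a_i\}$ or $(\{a_i\}\cap U)\cup\{w\}$ with $w\in W_i$, so it is determined by its maximum. Hence there are at most $l(m-l+1)\le(m+1)^2/4$ edges.
\end{proof}

\begin{proof}(Proof of Theorem~\ref{thmA}.)
The $\lfloor n/r(n)\rfloor!$ hypergraphs $H(n,\pi)$ are distinct members of $X_n$. The other two bounds are Lemmas~\ref{upper} and \ref{edges}.
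\end{proof}

\section{Rich ideals}

From now on $\rho$ and $\sigma$ stand for any of the four relations $=,\ne,\le,\ge$. For an ordered set $U$ we write $U^\rho(u)=\{x\in U:\ x\,\rho\,u\}$. For $k\ge2$ and $i,j\in[k]$ let
$$
e^k_{\rho\sigma}(i,j)=[k]^\rho(i)\cup[k+1,2k]^\sigma(k+j)\,.
$$
These $k^2$ sets are distinct and each has at least two elements. We use three kinds of hypergraphs, where $k\ge2$ and $\pi\in S_k$.
\begin{itemize}
\item The \emph{product} $P_{\rho\sigma}(k)$ on $[2k]$ has all $k^2$ edges $e^k_{\rho\sigma}(i,j)$.
\item $M_{\rho\sigma}(\pi)$ on $[2k]$ has the $k$ edges $e^k_{\rho\sigma}(i,\pi(i))$.
\item The \emph{chain} $C(\pi)$ on $[k]$ has the edges $\{\pi(1),\dots,\pi(i)\}$ for $2\le i\le k$.
\end{itemize}
Singletons, their complements and chains are the unavoidable traces of Balogh and Bollob\'as \cite{BB}. Their products, in the unordered setting, appear in the work of Anstee and Sali \cite{AS}.

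An ideal $X$ is \emph{rich of type $(\rho,\sigma)$} if for every $\pi$ there is an $H\in X$ with $M_{\rho\sigma}(\pi)\preceq H$. It is \emph{rich of type $C$} if the same holds for the chains $C(\pi)$. It is \emph{rich} if it is rich of one of these seventeen types.

\subsection{Rich ideals of type $(\rho,\sigma)$}

\begin{lemma}\label{anchors}
Let $X$ be a monotone ideal, rich of type $(\rho,\sigma)$. Let $s\in\mathbb R\setminus\mathbb Z$, $L=\{x\in[n]:x<s\}$ and $R=[n]\setminus L$. Let $a_1,\dots,a_k<s$ and $b_1,\dots,b_k>s$ be distinct real numbers, called \emph{anchors}. If all the sets $e_i=L^\rho(a_i)\cup R^\sigma(b_i)$ have at least two elements, then $([n],\{e_1,\dots,e_k\})\in X$.
\end{lemma}

\begin{proof}
Take finite sets $L'\supset L\cup\{a_1,\dots,a_k\}$ below $s$ and $R'\supset R\cup\{b_1,\dots,b_k\}$ above $s$, with $|L'|=|R'|\ge2$. Extend $a_i\mapsto b_i$ to a bijection $\phi:L'\to R'$. The sets $(L')^\rho(a)\cup(R')^\sigma(\phi(a))$, $a\in L'$, form some $M_{\rho\sigma}(\pi)$ on $L'\cup R'$. We take its trace on $[n]$ and delete the unwanted edges.
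\end{proof}

\begin{proposition}\label{countM}
If a monotone ideal $X$ is rich of type $(\rho,\sigma)$, then $|X_n|\ge T_n$ for every $n$.
\end{proposition}

\begin{proof}
We map the split matchings on $[n]$ injectively to $X_n$. The empty matching goes to the edgeless hypergraph. Let $\mu=\{(a_i,b_i):i\in[k]\}$ be nonempty. Reversing the order of vertices swaps $\rho$ with $\sigma$ and $\le$ with $\ge$. Up to this symmetry there are three cases.

{\bf Case 1: $\sigma$ is $=$ or $\le$, or $(\rho,\sigma)$ is $(\le,\ne)$.} We use Lemma~\ref{anchors} with the anchors $a_i,b_i$ and with $s=\min_ib_i-\frac12$. Then $b_i=\max e_i$ if $\sigma$ is $=$ or $\le$, and $b_i=\max([n]\setminus e_i)$ if $\sigma$ is $\ne$. So the family $\{e_1,\dots,e_k\}$ determines $s$. After that $e_i\cap L$ determines $a_i$, and we recover $\mu$.

Suppose that some $|e_i|\le1$. Then $e_i\cap L$ or $e_i\cap R$ is empty. In the former case $\rho$ is $\ne$ and $L=\{1\}$, so $\mu=\{(1,2)\}$. In the latter case $\sigma$ is $\ne$, $R=\{n\}$ and $e_i=[a_i]$, so $\mu=\{(1,n)\}$. Thus at most one matching is exceptional. If there is one, then one of the relations is $\ne$, and so none of the sets $e_i$, for any $\mu$, equals $[n]$. Also, $X$ then has members with arbitrarily large edges. We send the exceptional matching to $([n],\{[n]\})\in X$.

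{\bf Case 2: $(\rho,\sigma)$ is $(\ne,\ne)$.} The same choice gives $e_i=[n]\setminus\{a_i,b_i\}$, which works for $n\ge4$. The remaining values are $T_1=1$, $T_2=2$ and $T_3=4$. Besides the edgeless hypergraphs, $X$ contains $([2],\{[2]\})$. It also contains the three hypergraphs on $[3]$ with the single edge $[3]\setminus\{a\}$, given by $s=\frac72$ and the anchors $a$ and $4$.

{\bf Case 3: $(\rho,\sigma)$ is $(\le,\ge)$.} We take $s=\max_ia_i+\frac12$ and the anchors $a_i-\frac12$ and $b_i$. Then $e_i=[n]\setminus[a_i,b_i-1]$. This is a proper subset of $[n]$ that determines $(a_i,b_i)$, and it has at least two elements unless $(a_i,b_i)=(1,n)$. For that pair we use the anchors $s-\frac14$ and $s+\frac14$ instead, which give the edge $[n]$. Again the hypergraph determines $\mu$.
\end{proof}

\subsection{Rich ideals of type $C$}

\begin{lemma}\label{countC}
If a monotone ideal $X$ is rich of type $C$, then $|X_n|\ge n!\ge T_n$ for every $n$.
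\end{lemma}

\begin{proof}
For $n\ge2$ there are $n!/2$ distinct chains $C(\pi)$ on $[n]$, and deleting the edge $[n]$ gives $n!/2$ further members of $X_n$. The case $n=1$ is clear. Distinct split matchings define distinct involutions of $[n]$, so $T_n\le n!$.
\end{proof}

\section{Incidence matrices}

In this section we show that an ideal which is not exponential is rich. We order the edges lexicographically and apply a theorem on ordered matrices. The main task is then to witness this artificial order by vertices. The idea of supplying a missing order in a canonical way before applying \cite{TW} was used for tournaments by Geniet and Thomass\'e \cite{GT}.

\subsection{Results on matrices and grids}

We need the following part of the main theorem of \cite{TW} on matrices.

\begin{theorem}[\cite{TW}]\label{tw}
Let $\mathcal M$ be a set of $0$-$1$ matrices closed under taking submatrices. Then one of the following holds.
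\begin{enumerate}
\item[(i)] For some $c\in\mathbb N$ and all $n$, the set $\mathcal M$ has at most $c^n$ matrices of size $n\times n$.
\item[(ii)] For a fixed one of the six conditions
$$
j=\pi(i),\quad j\ne\pi(i),\quad j\le\pi(i),\quad j\ge\pi(i),\quad i\le\pi^{-1}(j),\quad i\ge\pi^{-1}(j)
$$
and for every permutation $\pi$, the matrix with $1$s exactly at the positions $(i,j)$ satisfying the condition lies in $\mathcal M$.
\end{enumerate}
\end{theorem}

Two tuples of points $(p^1,\dots,p^m)$ and $(q^1,\dots,q^m)$ are \emph{similar} if $p^i_h<p^j_h\iff q^i_h<q^j_h$ for all $i,j\in[m]$ and $h\in\{1,2\}$. The product Ramsey theorem \cite[Section 5.1]{GRS}, applied once for each similarity class, gives the next lemma.

\begin{lemma}\label{ramsey}
For all $m,l,M$ there is an $N$ with the following property. For every $l$-coloring of the $m$-tuples of points of $[N]^2$ there are $M$-element sets $A,B\subset[N]$ such that similar $m$-tuples of points of $A\times B$ have the same color.
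\end{lemma}

\noindent
Whenever we use this lemma, we renumber $A\times B$ increasingly as $[M]^2$.

\subsection{The lexicographic order of edges}

For distinct edges $e,f$ of a hypergraph let $\delta(e,f)$ be the least vertex in their symmetric difference. We write $e<f$ if $\delta(e,f)\in f$. This is a linear order. As in the stepping-up construction of Erd\H os and Hajnal (see \cite{GRS}), we use the fact that if $f$ lies strictly between $e$ and $g$, then
\begin{equation}\label{delta}
\delta(e,f)\ne\delta(f,g)\qquad\text{and}\qquad\delta(e,g)=\min(\delta(e,f),\delta(f,g))\,.
\end{equation}

A \emph{$\sigma$-grid of size $N$} in a hypergraph consists of edges $e(p)$ and distinct vertices $y(p)$, $p\in[N]^2$, such that for all $p,q$
$$
p_2<q_2\implies y(p)<y(q)\qquad\text{and}\qquad y(p)\in e(q)\iff y(p)\,\sigma\,y(q)\,.
$$
It is \emph{sorted} if $p_1<q_1$ implies $e(p)<e(q)$. It is \emph{witnessed} if there are vertices $x(p)$ and an $\varepsilon\in\{0,1\}$ such that $\mathbf 1_{e(p)}(x(p))=1-\varepsilon$ for all $p$, and
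$$
p_1<q_1\implies x(p)<x(q)\ \text{ and }\ \mathbf 1_{e(q)}(x(p))=\varepsilon\,.
$$

\begin{lemma}\label{sorted}
Let $X$ be an ideal that is neither exponential nor rich of type $C$. Then for some $\sigma$ the members of $X$ have sorted $\sigma$-grids of all sizes.
\end{lemma}

\begin{proof}
Let $\mathcal M$ consist of all matrices $(\mathbf 1_{e_i}(y_j))_{i,j}$, where $e_1\le e_2\le\cdots$ are edges and $y_1<y_2<\cdots$ are vertices of a member of $X$. It is closed under taking submatrices.

Suppose that (i) of Theorem~\ref{tw} holds. Let $\mathcal A_n$ be the family of all nonempty sets of at most $n$ edges of a member of $X_n$. Such a set is the set of rows of an $n\times n$ matrix in $\mathcal M$, since rows may repeat. Hence $|\mathcal A_n|\le c^n$. If $H\in X_n$ has $m\ge n$ edges, then $(m/n)^n\le\binom mn\le c^n$, so $m\le cn$. Therefore every edge set in $X_n$ is empty or a union of $c$ members of $\mathcal A_n$. This gives $|X_n|\le1+c^{cn}$, a contradiction.

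So (ii) holds. For each of the last two conditions the rows form a maximal chain, and every maximal chain occurs, so $X$ would be rich of type $C$. Thus the condition is $j\,\sigma\,\pi(i)$ for some $\sigma$. We number the points of $[N]^2$ lexicographically twice, first by $(p_1,p_2)$ and then by $(p_2,p_1)$, and let $\pi$ send the first number of each point to its second number. The matrix for this $\pi$ has distinct rows, so its edges increase strictly. They form, together with its vertices, a sorted $\sigma$-grid.
\end{proof}

\begin{lemma}\label{witness}
For every $M$ there is an $N$ such that every hypergraph with a sorted $\sigma$-grid of size $N$ has a witnessed $\sigma$-grid of size $M$.
\end{lemma}

\begin{proof}
We color a triple $a<b<c$ in $[N]$ according to whether $\delta(e(a,1),e(b,1))$ is smaller or larger than $\delta(e(b,1),e(c,1))$. Put $m=3M+2$. For large $N$, Ramsey's theorem and (\ref{delta}) give an increasing or decreasing sequence $a_1,\dots,a_m$ such that, with $g_j=e(a_j,1)$, the vertices $d_j=\delta(g_j,g_{j+1})$ increase strictly. Let $\varepsilon=1$ if $(a_j)$ increases and $\varepsilon=0$ otherwise. By (\ref{delta}), $\delta(g_j,g_{j'})=d_j$ for all $j<j'$.

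For $p=(i,b)\in[M]^2$ we set
$$
e'(p)=e(a_{3i},b),\qquad y'(p)=y(a_{3i},b),\qquad x(p)=\delta(e'(p),g_{3i+2})\,.
$$
Then $e',y'$ is a $\sigma$-grid. The sequence $g_{3i-1},e'(p),g_{3i+1},g_{3i+2}$ is strictly monotone, so (\ref{delta}) gives
$$
d_{3i-1}\le x(p)\le d_{3i+1}\,.
$$
Hence $p_1<q_1$ implies $x(p)<x(q)$. At $x(p)$ the indicator of $g_{3i+2}$ is $\varepsilon$ and that of $e'(p)$ is $1-\varepsilon$. If $q_1>i$, then $e'(q)$ lies strictly between $g_{3i+2}$ and $g_m$. Thus $\delta(g_{3i+2},e'(q))\ge d_{3i+2}>x(p)$, and the indicator of $e'(q)$ at $x(p)$ is $\varepsilon$ as well.
\end{proof}

\begin{proposition}\label{rich}
Every ideal is exponential or rich.
\end{proposition}

\begin{proof}
By Lemmas~\ref{sorted} and \ref{witness} we may assume that members of the ideal $X$ have witnessed $\sigma$-grids of all sizes. Fix $k\ge2$ and put $M=2k+6$. By Lemma~\ref{ramsey}, some $H\in X$ has a witnessed $\sigma$-grid of size $M$ in which the truth values of $x(p)<y(q)$ and of $x(p)\in e(q)$ depend only on the similarity class of $(p,q)$. Let $I=[3,M-2]^2$.

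{\bf Step 1: separating the vertices.} Suppose that $x(p)<y(q)$ on the class given by $p_1<q_1$ and $p_2<q_2$. Then for all $p,q\in I$,
$$
x(p)<x(M-1,1)<y(M,2)<y(q)\,.
$$
Otherwise $x(p)\ge y(q)$ on that class, and for all $p,q\in I$,
$$
x(p)>x(1,M-1)\ge y(2,M)>y(q)\,.
$$
So on $I$ either all the $x$'s precede all the $y$'s, or all the $y$'s precede all the $x$'s.

{\bf Step 2: choosing the witnesses.} For $q_1<p_1$, let $\alpha$ be the value of $\mathbf 1_{e(q)}(x(p))$ when $q_2<p_2$, and let $\beta$ be its value when $q_2>p_2$. Given $\tau\in S_k$, we put
$$
p^i=(2i+2,\tau(i)+3)\in I,\qquad e_i=e(p^i),\qquad y_{\tau(i)}=y(p^i)\qquad(i\in[k])\,.
$$
Then $y_1<\dots<y_k$, and $y_j\in e_i$ if and only if $j\,\sigma\,\tau(i)$. We now choose $x_1<\dots<x_k$ such that $x_j\in e_i$ if and only if $j\,\rho\,i$, for a relation $\rho$ that does not depend on $\tau$.

If $\alpha=\beta=\varepsilon$, we take $x_j=x(p^j)$. Then $\mathbf 1_{e_i}(x_j)=\varepsilon$ exactly when $i\ne j$. So $\rho$ is $=$ for $\varepsilon=0$ and $\ne$ for $\varepsilon=1$.

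Otherwise we put $h=k+4$ if $\alpha\ne\varepsilon$, and $h=3$ if $\alpha=\varepsilon\ne\beta$. We take $x_j=x(2j+3-2\varepsilon,h)$; these points lie in $I$. By the choice of $h$, we have $\mathbf 1_{e_i}(x_j)=\varepsilon$ exactly when $2j+3-2\varepsilon<2i+2$. So $\rho$ is $\le$ for $\varepsilon=1$ and $\ge$ for $\varepsilon=0$.

{\bf Step 3: conclusion.} Restrict $e_1,\dots,e_k$ to the vertices $x_j$ and $y_j$. By Step 1, either $M_{\rho\sigma}(\tau)\preceq H$ for all $\tau\in S_k$, or $M_{\sigma\rho}(\tau^{-1})\preceq H$ for all $\tau\in S_k$. One of the sixteen types occurs for infinitely many $k$. Since $M_{\rho\sigma}(\pi)\preceq M_{\rho\sigma}(\tau)$ whenever $\tau$ extends $\pi$, the ideal $X$ is rich of that type.
\end{proof}

\section{Proofs of the jumps in Theorems~\ref{thmB} and \ref{thmC}}

If $X$ is not monotone, one member of $X_{2k}$ may include the edges of many $M_{\rho\sigma}(\pi)$. This is what happens in Section 2. We show that it can destroy the factorial growth only if $X$ has large products.

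\subsection{Rich ideals without large products}

For $t\ge2$ we call an ideal $X$ \emph{$t$-thin} if $P_{\rho\sigma}(t)\not\preceq H$ for all $H\in X$ and all $\rho,\sigma$.

\begin{lemma}\label{thinC}
If $X$ is $t$-thin and rich of type $C$, then $|X_n|\ge n^{3n/4}/(24t)^n$ for $n\ge2$.
\end{lemma}

\begin{proof}
No member of $X$ shatters a set of $2t$ vertices, because the trace on that set would include every product. By the Sauer--Shelah lemma \cite{Sa,Sh}, $\ex_X(n)\le\sum_{i<2t}\binom ni\le n^{2t}$.

For every $\pi\in S_n$, some $H\in X_n$ has all the edges of $C(\pi)$. Fix $H$ and put $q=8t$. The sets $\{\pi(1),\dots,\pi(jq)\}$, $1\le j\le n/q$, are edges of $H$, so they can be chosen in at most $(n^{2t})^{n/q}=n^{n/4}$ ways. Given these sets, each $\pi(i)$ has at most $q$ possible values. Hence $|X_n|\ge n!/(n^{n/4}q^n)$, and $n!\ge(n/3)^n$ gives the claim.
\end{proof}

\begin{proposition}\label{thinM}
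If $X$ is $t$-thin and rich of type $(\rho,\sigma)$, then there is a constant $c$ such that $|X_n|\ge n^{n/2}/(c\log n)^n$ for $n\ge2$.
\end{proposition}

\begin{proof}
All the sets $X_n$ are nonempty, so it suffices to consider large $n$. Let $k=\lfloor n/2\rfloor$. Implicit constants depend only on $t$.

{\bf Step 1: a homogeneous host.} Let $N>k$ be large. Richness, applied to the permutation from the end of the proof of Lemma~\ref{sorted}, gives an $H\in X$ with the following structure. Its vertex set consists of $L=\{x(p):p\in[N]^2\}$ followed by $R=\{y(p):p\in[N]^2\}$. The set $L$ is ordered lexicographically by $(p_1,p_2)$ and $R$ by $(p_2,p_1)$. With
$$
f(p,q)=L^\rho(x(p))\cup R^\sigma(y(q))\,,
$$
all the sets $f(p,p)$ are edges of $H$. There may be other edges too.

We color a tuple $(p^1,\dots,p^t,q^1,\dots,q^t)$ by the trace of $H$ on $\{x(p^i),y(q^i):i\in[t]\}$. The number of colors is bounded in terms of $t$. Lemma~\ref{ramsey} gives a subgrid, renumbered as $[k]^2$, on which similar tuples have equal traces.

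For $\tau\in S_k$ let $U_\tau=\{x(i,\tau(i)),y(i,\tau(i)):i\in[k]\}$ and $H_\tau=H|U_\tau\in X_{2k}$. Then $H_\tau$ has all the edges of $M_{\rho\sigma}(\tau)$. Let $Z(\tau)$ be the number of edges of $P_{\rho\sigma}(k)$ that are edges of $H_\tau$.

{\bf Step 2: the average of $Z(\tau)$ is $O(k\log^2k)$.} We sample $k$ independent uniform points in the unit square. Replacing coordinates by their ranks identifies them with the points $(i,\tau(i))$ for a uniformly random $\tau$. The edges of $P_{\rho\sigma}(k)$ then correspond to the sets $f(u,v)\cap U_\tau$, where $u,v$ are sample points.

Fix two different sample indices and condition on the positions $u,v$ of these two points. For $i=1,2$ put
$$
\Delta_i=\min(|u_i-v_i|,\ u_i,\ 1-u_i,\ v_i,\ 1-v_i)\,.
$$
For $w\in\{u,v\}$ and each integer $h$ with $0<|h|<t$, let $Q(w,h)$ be the open axis-parallel rectangle with center $w+\frac h{2t}(\Delta_1,\Delta_2)$ and sides $\Delta_1/(2t)$ and $\Delta_2/(2t)$. Its points differ from $w$ by less than $\Delta_i/2$ in coordinate $i$. In particular it lies in the unit square.

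Suppose that every $Q(w,h)$ contains a sample point $w^h$, and put $w^0=w$. For $i,j\in[t]$ consider
$$
D_{ij}=(u^{1-i},\dots,u^{t-i},\ v^{1-j},\dots,v^{t-j})\,.
$$
Each half of $D_{ij}$ increases in both coordinates. In each coordinate, every point of the first half compares with every point of the second half as $u$ does with $v$. So the tuples $D_{ij}$ are all similar, and they have a common trace $G\in X_{2t}$. Since $X$ is $t$-thin, some $e^t_{\rho\sigma}(i,j)$ is not an edge of $G$. In $D_{ij}$ the point $u$ is the $i$-th of the first half and $v$ is the $j$-th of the second half. Hence $f(u,v)$ meets the $2t$ vertices belonging to $D_{ij}$ exactly in the set corresponding to $e^t_{\rho\sigma}(i,j)$. These vertices lie in $U_\tau$, so $f(u,v)\cap U_\tau$ is not an edge of $H_\tau$.

The conditional probability that some $Q(w,h)$ contains no sample point is at most
$$
4t\exp\left(-(k-2)\Delta_1\Delta_2/(4t^2)\right).
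$$
This is at most $4t/k$ unless $\Delta_1\Delta_2\le z$, where $z=4t^2\ln k/(k-2)$. The variables $\Delta_1,\Delta_2$ are independent, and $\Pr(\Delta_i\le a)\le6a$ for all $a\ge0$. Comparing $6\Delta_1,6\Delta_2$ with two independent uniform variables on the unit interval, we get
$$
\Pr(\Delta_1\Delta_2\le z)\le36z\left(1+\ln\frac1{36z}\right)=O\left(\frac{\log^2k}{k}\right).
$$
We sum over the $k(k-1)$ ordered pairs of different indices and add $k$ for the pairs with $u=v$. This proves the bound on the average.

{\bf Step 3: counting.} By Markov's inequality there is a $K=K(t)$ such that at least $k!/2$ permutations satisfy $Z(\tau)\le Kk\log^2k$. Let $G=H_\tau$ for one of them, and let $z_i$ be the number of $j$ such that $e^k_{\rho\sigma}(i,j)$ is an edge of $G$. By the inequality of arithmetic and geometric means, at most $z_1\cdots z_k\le(K\log^2k)^k$ permutations $\tau'$ have $H_{\tau'}=G$. So there are at least $k!/(2(K\log^2k)^k)$ distinct hypergraphs $H_\tau$.

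Each $H_\tau$ is a trace of a member of $X_{2k+1}$, because $H$ has more than $2k$ vertices. Such a member has at most $2k+1$ traces on $2k$ vertices. Thus, for both parities of $n$,
$$
|X_n|\ge\frac{k!}{2n(K\log^2k)^k}\ge\frac{n^{n/2}}{(c\log n)^n}
$$
with a suitable $c$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}(Proof of Theorem~\ref{thmB}.)
Every $P_{\rho\sigma}(t)$ has $2t$ vertices and $t^2$ edges, so $\ex_X(2t)<t^2$ implies that $X$ is $t$-thin. If $X$ is not exponential, then it is rich by Proposition~\ref{rich}. Lemma~\ref{thinC} or Proposition~\ref{thinM} gives the lower bound.
\end{proof}

\begin{proof}(Proof of Theorem~\ref{thmC}.)
If $X$ is not exponential, then it is rich by Proposition~\ref{rich}. Proposition~\ref{countM} or Lemma~\ref{countC} gives $|X_n|\ge T_n$.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thmB} used the number of edges only to exclude products. So we have also proved the following hypergraph analogue of the theorem in \cite{BBM} on graphs without large cliques and bicliques.

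\begin{corollary}
If an ideal $X$ is $t$-thin for some $t$, then either $X$ is exponential or $|X_n|\ge n^{n/2-o(n)}$.
\end{corollary}

With cubically many edges, the growth can be prescribed exactly. Let $g$ be any integer function with $1\le g(n)\le2^{\binom n2}$. For each $n$ choose $g(n)$ graphs on $[n]$, one of them complete, and add to each of them all $3$-subsets of $[n]$. The trace of such a hypergraph on a proper subset $U$ consists of all pairs and triples in $U$. Hence these hypergraphs form an ideal with $|X_n|=g(n)$ for every $n$.

We have not obtained the exact bound $T_n$ in Theorem~\ref{thmB}. The logarithmic loss comes from the pairs of sample points with small $\Delta_1\Delta_2$, and we expect that it can be removed.

\begin{hypothesis}
If a $t$-thin ideal $X$ is not exponential, then $|X_n|\ge T_n/c^n$ for a constant $c$ and every $n$.
\end{hypothesis}

\begin{thebibliography}{99}

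\bibitem{AS} R.~P. Anstee and A. Sali, Small forbidden configurations IV: the 3 rowed case, \emph{Combinatorica} 25 (2005), 503--518.

\bibitem{BB} J. Balogh and B. Bollob\'as, Unavoidable traces of set systems, \emph{Combinatorica} 25 (2005), 633--643.

\bibitem{BBM} J. Balogh, B. Bollob\'as and R. Morris, Hereditary properties of partitions, ordered graphs and ordered hypergraphs, \emph{European J. Combin.} 27 (2006), 1263--1281; arXiv:math/0702351.

\bibitem{TW} \'E. Bonnet, U. Giocanti, P. Ossona de Mendez, P. Simon, S. Thomass\'e and S. Toru\'nczyk, Twin-width IV: ordered graphs and matrices, \emph{J. ACM} 71 (2024); arXiv:2102.03117.

\bibitem{GT} C. Geniet and S. Thomass\'e, First order logic and twin-width in tournaments, in: \emph{European Symposium on Algorithms (ESA 2023)}.

\bibitem{GRS} R.~L. Graham, B.~L. Rothschild and J.~H. Spencer, \emph{Ramsey Theory}, 2nd edition, Wiley, 1990.

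\bibitem{Kl} M. Klazar, The F\"uredi--Hajnal conjecture implies the Stanley--Wilf conjecture, in: \emph{Formal Power Series and Algebraic Combinatorics}, Springer, 2000, 250--255.

\bibitem{KM} M. Klazar and A. Marcus, Extensions of the linear bound in the F\"uredi--Hajnal conjecture, \emph{Adv. in Appl. Math.} 38 (2007), 258--266.

\bibitem{MT} A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} 107 (2004), 153--160.

\bibitem{Sa} N. Sauer, On the density of families of sets, \emph{J. Combin. Theory Ser. A} 13 (1972), 145--147.

\bibitem{Sh} S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, \emph{Pacific J. Math.} 41 (1972), 247--261.

\end{thebibliography}

\end{document}
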